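\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\let\cal=\mathcal
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\var{\varepsilon}
\newcommand{\Law}[1]{\mathcal{L}_{#1}}
\newcommand{\inpro}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal Exponential Averaging]{Optimal Exponential Averaging for Parabolic Equations and McKean--Vlasov Stochastic Reaction--Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

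\begin{abstract}
We prove an averaging principle with exponentially small error for McKean--Vlasov stochastic reaction--diffusion equations with additive noise and a rapidly oscillating quasi-periodic drift. No contraction condition is imposed. After a fixed transient and a near-identity change of variables, the law of every solution follows an autonomous McKean--Vlasov equation with the same noise. For oscillations with period of order $\var$, the error is $e^{-c/\var}$ on every time interval of length $c/\var$. We find the exponent for every nonresonant frequency vector and show that it is optimal. The result rests on a Neishtadt theorem for semilinear parabolic equations with the same exponent as for ordinary differential equations. In the periodic case the previously known parabolic remainder was $\exp(-c\var^{-1/3})$. As an application, solutions near a stable cycle of the averaged equation are quasi-periodic, up to an exponentially small error, for an exponentially long time.
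\end{abstract}

\maketitle

\section{Introduction}

This paper proves an averaging principle with exponentially small error for McKean--Vlasov stochastic reaction--diffusion equations with a rapidly oscillating drift. The model problem is
\begin{equation}\label{eq:SPDE}
du_\var=\Big[\Delta u_\var-\lambda u_\var-\gamma u_\var^3
+f\Big(\theta+\frac{\omega t}{\var},u_\var,\Law{u_\var(t)}\Big)\Big]dt+dW_t
\end{equation}
in $H=L^2(0,1)$, with periodic or Dirichlet boundary conditions. Here $\gamma>0$, $\lambda\in\R$, $W$ is a cylindrical Wiener process on $H$, and $\Law{u_\var(t)}$ is the law of $u_\var(t)$. The vector $\omega\in\R^m$ contains the frequencies, and $\theta\in\T^m$ is the phase. The drift $f$ is analytic in the phase and in the law. In the state it need only be bounded and measurable. Its size is arbitrary, so the averaged equation may have several stationary laws or nonstationary recurrent dynamics.

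The method of averaging \cite{BM} replaces oscillating coefficients by their means. Stochastic versions were obtained in \cite{Kh} in finite dimension and in \cite{CF} for reaction--diffusion equations. Polynomial rates for McKean--Vlasov equations are given in \cite{RSX,CHR}, and averaging on the whole line and for attractors is studied in \cite{CL}. Our starting point is the work of Chen, Cheng and Liu \cite{CCL} on McKean--Vlasov reaction--diffusion equations. They prove convergence on finite intervals, convergence on $\R$ under a contraction condition, and upper semicontinuity of attractors. Weak versions for the Navier--Stokes equations appear in \cite{ChL}. Without contraction, these results leave open how closely the oscillating dynamics resembles an autonomous one.

For analytic ordinary differential equations the answer is known. Neishtadt \cite{Ne} showed that fast periodic time dependence can be removed up to a remainder $e^{-c/\var}$, and Sim\'o \cite{Si} treated Diophantine frequencies. For parabolic equations, Matthies \cite{Ma1} combined Galerkin approximation with spatial Gevrey regularity and obtained a remainder of order $\exp(-c\var^{-1/3})$; see \cite{Ma3} for quasi-periodic forcing. He reached the order $e^{-c/\var}$ for the splitting of homoclinic orbits \cite{Ma2}. For Hamiltonian partial differential equations a loss in the exponent does occur, because high spatial modes resonate with the forcing \cite{MS}. Stochastic equations present a further obstacle: beyond the first few orders, formal high-frequency expansions may lead to non-Gaussian or non-Markovian noise \cite{HFS,TKS}.

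We therefore ask whether parabolic equations lose anything in the exponent, and whether an oscillating stochastic equation has an exponentially accurate autonomous description that is again a stochastic equation. The answers are expressed through the integer
\begin{equation}\label{eq:N}
N_\var:=\max\bigl\{N\in\N:\ |k\cdot\omega|\ge\var N\text{ for all }k\in\Z^m,\ 0<|k|\le N\bigr\}.
\end{equation}
In the periodic case $N_\var=\lfloor|\omega|/\var\rfloor$. If $|k\cdot\omega|\ge a|k|^{-\tau}$ for all $k\ne0$, then $N_\var\ge\lfloor(a/\var)^{1/(1+\tau)}\rfloor$. Our results fall into three parts.

First, we consider semilinear parabolic equations
\begin{equation}\label{eq:abs}
\rho'+A\rho=BJ\Big(\theta+\frac{\omega t}{\var},\rho\Big),
\end{equation}
where $A\ge0$ is self-adjoint, $B$ is at most of the order of $A^{1/2}$, and $J$ is analytic. We show that, along bounded solutions, the time dependence can be removed up to a remainder $e^{-cN_\var}$ (Theorem~\ref{thmA}). This is the exponent of Neishtadt and Sim\'o. No spatial Gevrey regularity and no spectral gap condition are needed.

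Second, we construct a bounded drift $f_\var$, close to the mean of $f$, for which the autonomous equation
\begin{equation}\label{eq:eff}
d\bar u_\var=\bigl[\Delta\bar u_\var-\lambda\bar u_\var-\gamma\bar u_\var^3
+f_\var(\bar u_\var,\Law{\bar u_\var(t)})\bigr]dt+dW_t
\end{equation}
describes all solutions of \eqref{eq:SPDE} (Theorems~\ref{thmB} and~\ref{thmC}). For every solution $u_\var$, and every time $a$ at least three units after its start, there is a solution $\bar u_\var$ with
\[
\sup_{a\le t\le a+cN_\var}
W_2\Big(\Law{u_\var(t)},\Psi_\var\big(\theta+\tfrac{\omega t}{\var},\Law{\bar u_\var(t)}\big)\Big)\le e^{-cN_\var}.
\]
The map $\Psi_\var$ is close to the identity and does not depend on the solution. For entire solutions, whose laws make up the pullback attractor, the estimate holds for every $a\in\R$. All higher-order corrections are thus absorbed into the dependence of the drift on the law, and the noise is unchanged. We know of no earlier exponential averaging theorem for a stochastic partial differential equation.

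Third, we show that near a stable cycle of the averaged equation the solutions are quasi-periodic, up to an exponentially small error, for an exponentially long time (Theorem~\ref{thmD}). We also show that the exponent $N_\var$ cannot be improved, for any $\omega$ (Theorem~\ref{thmE}).

These results have a different scope from \cite{CCL} and \cite{Ma1}. In the stochastic theorems the noise is additive, the equation with $f=0$ is reversible, and $\gamma$ does not oscillate. They therefore do not contain the mean-square theorems of \cite{CCL}. Our autonomous nonlinearity is Lipschitz and is obtained by an extension theorem, so it is neither explicit nor analytic.

The main difficulty is that each step of the classical normal form iteration costs a power of $A$. We do not iterate. Instead we average each solution in time against a Gaussian of variance $1/N_\var$, and prove two facts, both up to exponentially small errors. The first is that the average forgets the phase: for any other phase there is a solution with the same average. The second is that, for a fixed phase, the average determines the solution in a Lipschitz way. Together they show that the average satisfies a closed autonomous equation. Because the Gaussian is positive, the averaged probability flux is bounded by a multiple of the averaged density, and their quotient gives the drift $f_\var$.

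Some ingredients have precedents. Gelfreich and Vieiro \cite{GV} prove Neishtadt's theorem for finite-dimensional maps using weighted sums along orbits. Exact analytic solutions in complex time are used for difference equations with small step in \cite{FS}. Our weighted estimate is related to those used for backward uniqueness \cite{LM}. Recovering a drift as the quotient of a flux and a density is the idea behind Gy\"ongy's mimicking theorem \cite{Gy}.

Section 2 contains the hypotheses, the theorems and examples. Section 3 treats the parabolic equation \eqref{eq:abs}, and Section 4 treats the stochastic equations and optimality. A linear estimate is deferred to the appendix.

\medskip
\noindent\textbf{Notation.}
We write $\T^m=(\R/2\pi\Z)^m$ and $|k|=|k_1|+\dots+|k_m|$. The means of $J$ and $f$ over $\theta\in\T^m$ are $\bar J$ and $\bar f$. A real Hilbert space and its complexification are denoted by the same letter. Solutions of deterministic equations are continuous mild solutions. Solutions of stochastic equations are weak in the probabilistic sense. The set of laws on $H$ with finite second moment is $\cal P_2(H)$, and $W_2$ is the quadratic Wasserstein distance. The letters $c,C$ stand for positive constants that are independent of $\var$, of the phase and of the solution.

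\section{Statement of Main Results}

Let $X,Y$ be real separable Hilbert spaces and let $A\ge0$ be self-adjoint on $X$. Let $B=(1+A)^{1/2}B_0$, where $B_0:Y\to X$ is bounded. Then $B$ takes values in the dual of $\Dom(A^{1/2})$, and
\begin{equation}\label{eq:smooth}
\|e^{-tA}B\|\le C(1+t^{-1/2}),\qquad
\|A^{3/8}e^{-tA}B\|\le C(1+t^{-7/8}),\qquad t>0.
\end{equation}
This is the setting for \eqref{eq:abs}. We regard \eqref{eq:SPDE} as a special case of
\begin{equation}\label{eq:gen}
du=\Big[b(u)+Qf\Big(\theta+\frac{\omega t}{\var},u,\Law{u(t)}\Big)\Big]dt+Q\,dW_t
\end{equation}
in a separable Hilbert space $H$. Here $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, the operator $Q:U\to H$ is bounded, $f$ is a measurable $U$-valued map, and $b$ may be unbounded.

\subsection{Assumptions}

The first condition is used throughout. The second concerns \eqref{eq:abs}, and the others concern the stochastic equations.

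\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.7em]
\item\label{H1}
$k\cdot\omega\ne0$ for all $k\in\Z^m\setminus\{0\}$. Equivalently, $N_\var\to\infty$ as $\var\to0$.

\item\label{H2}
The set $\cal D\subset X$ is bounded, and there are $r,M>0$ such that $J$ is a $Y$-valued holomorphic map on the complex domain
\begin{equation}\label{eq:dom}
\Big\{(\theta,x):\ \max_j|\operatorname{Im}\theta_j|<r,\ \operatorname{dist}(x,\cal D)<r\Big\}.
\end{equation}
It is bounded by $M$, $2\pi$-periodic in each $\theta_j$, and real for real arguments.

\item\label{H3}
The equation $dz=b(z)\,dt+Q\,dW_t$ has a pathwise unique continuous solution for every initial value. This solution is a measurable nonanticipating function of $z(0)$ and $W$. Its transition semigroup $P_t$ is symmetric in $L^2(\nu)$ for some probability measure $\nu$ on $H$.

\item\label{H4}
Identify a measure $\rho\nu$ with its density $\rho$, and for a given $R\ge1$ set
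\[
\cal D_R:=\Big\{\rho\in L^2(\nu):\ \rho\ge0,\ \int\rho\,d\nu=1,\ \|\rho\|_{L^2(\nu)}\le R\Big\}.
\]
There are $r,M>0$ such that $(\theta,\rho)\mapsto f(\theta,\cdot,\rho)$ extends holomorphically to the domain \eqref{eq:dom} with $X=L^2(\nu)$ and $\cal D=\cal D_R$, with values in the space of bounded Borel maps $H\to U$. The extension is bounded by $M$, periodic in $\theta$, and real for real arguments.

\item\label{H5}
For some $K_f>0$ and all $\theta\in\T^m$, $x\in H$, $\mu\in\cal P_2(H)$,
\[
\|f(\theta,x,\mu)\|^2\le K_f\Big(1+\int_H\|y\|^2\mu(dy)\Big).
\]
\end{enumerate}

\begin{rem}\label{rem:basic}
(i) By Cauchy's estimates, $J$, $\bar J$ and their first derivatives in $x$ are Lipschitz in $x$ on the $r/2$-neighbourhood of $\cal D$.

(ii) It is classical that \eqref{eq:SPDE} satisfies \ref{H3}, with $U=H$, $Q=I$ and
\[
\nu(dx)=Z^{-1}\exp\Big(-\int_0^1\big(\tfrac\gamma2x^4+(\lambda-1)x^2\big)\Big)\,
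\cal N\big(0,\tfrac12(1-\Delta)^{-1}\big)(dx);
\]
see \cite[Chapter 4]{DP} and \cite{HSV}. The same is true for $\gamma=0$, $\lambda=1$. This measure has moments of all orders.
\end{rem}

\subsection{Main results}

Let $K_\var$ be the probability density on $[-1,1]$ proportional to $e^{-N_\var s^2/2}$. For a function $\rho$ on an interval $\cal I$, put
\[
[\rho]_\var(t):=\int_{-1}^1K_\var(s)\rho(t+s)\,ds,\qquad
t\in\cal I^-:=\{t:[t-1,t+1]\subset\cal I\}.
\]
The interval may be unbounded. We begin with the Neishtadt theorem for parabolic equations.

\begin{thm}\label{thmA}
Suppose \ref{H1} and \ref{H2} are satisfied, and let $\kappa\in(0,1)$. There are $c,C,N_0>0$, depending only on $\kappa,m,r,M,\|B_0\|$ and $\sup_{x\in\cal D}\|x\|$, with the following property. If $N_\var\ge N_0$, there are maps $G_\var:X\to Y$ and $\Phi_\var:\T^m\times X\to X$ with
\[
\Lip G_\var\le\kappa,\qquad\Lip\Phi_\var\le C,\qquad
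\|G_\var(x)\|+\|\Phi_\var(\theta,x)-x\|\le CN_\var^{-1/2},
\]
such that every solution $\rho:\cal I\to\cal D$ of \eqref{eq:abs}, with any phase $\theta$, satisfies \textup{(i)} and \textup{(ii)} below.
\begin{enumerate}
\item[(i)] On $\cal I^-$, the function $v=[\rho]_\var$ solves
\[
v'+Av=B\bigl(\bar J(v)+G_\var(v)+\cal E(t)\bigr),
\]
and
\[
\sup_{t\in\cal I^-}\Big(\|\cal E(t)\|+\big\|\rho(t)-\Phi_\var\big(\theta+\tfrac{\omega t}{\var},v(t)\big)\big\|\Big)\le e^{-cN_\var}.
\]
\item[(ii)] For $a\in\cal I^-$, the solution of the autonomous equation
\begin{equation}\label{eq:abseff}
w'+Aw=B\bigl(\bar J(w)+G_\var(w)\bigr)
\end{equation}
with $w(a)=v(a)$ exists on $\cal I^-\cap[a,a+cN_\var]$. On this interval,
\[
\|v(t)-w(t)\|+\big\|\rho(t)-\Phi_\var\big(\theta+\tfrac{\omega t}{\var},w(t)\big)\big\|\le e^{-cN_\var}.
\]
\end{enumerate}
If $A$ has compact resolvent, $G_\var$ can be chosen of class $C^\infty$.
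\end{thm}

For stochastic equations, the autonomous equation can be taken of McKean--Vlasov type.

\begin{thm}\label{thmB}
Suppose \ref{H1}, \ref{H3} and \ref{H4} are satisfied. For all small $\var$ there are a Borel map $f_\var:H\times L^2(\nu)\to U$ with $\|f_\var\|\le M$ and a map $\Psi_\var:\T^m\times L^2(\nu)\to\cal D_R$ with $\Lip\Psi_\var\le C$, having the following properties.
\begin{enumerate}
\item[(i)] For every initial law with density in $L^2(\nu)$, the equation
\begin{equation}\label{eq:geneff}
d\bar u=\bigl[b(\bar u)+Qf_\var(\bar u,\Law{\bar u(t)})\bigr]dt+Q\,dW_t
\end{equation}
has a global solution with densities in $L^2(\nu)$, and this solution is unique in law.
\item[(ii)] For $\mu\in\cal D_R$ and $\theta\in\T^m$,
\[
\int_H\|f_\var(x,\mu)-\bar f(x,\mu)\|\,\mu(dx)+\|\Psi_\var(\theta,\mu)-\mu\|_{L^2(\nu)}\le CN_\var^{-1/2}.
\]
\item[(iii)] Let $u$ solve \eqref{eq:gen} with $\rho(t):=\Law{u(t)}\in\cal D_R$ for $t\in\cal I$. Let $a\in\cal I^-$, and let $\bar u$ solve \eqref{eq:geneff} with $\Law{\bar u(a)}=[\rho]_\var(a)$. Then for $t\in\cal I^-\cap[a,a+cN_\var]$,
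\[
\big\|[\rho]_\var(t)-\Law{\bar u(t)}\big\|_{L^2(\nu)}
+\big\|\rho(t)-\Psi_\var\big(\theta+\tfrac{\omega t}{\var},\Law{\bar u(t)}\big)\big\|_{L^2(\nu)}\le e^{-cN_\var}.
\]
\end{enumerate}
\end{thm}

For the cubic equation no hypothesis on the densities is needed. Solutions of \eqref{eq:SPDE} are assumed to have locally bounded second moments.

\begin{thm}\label{thmC}
Consider \eqref{eq:SPDE} with $\gamma>0$ and $\lambda\in\R$. Suppose \ref{H1} and \ref{H5} are satisfied, and that \ref{H4} is satisfied for every $R$. There are $R,c>0$ such that, for all small $\var$, the maps $f_\var,\Psi_\var$ of Theorem~\ref{thmB} have the following property. For every solution $u_\var$ on $[s,\infty)$, with any phase and any initial law in $\cal P_2(H)$, and for every $a\ge s+3$, there is a solution $\bar u_\var$ of \eqref{eq:eff} on $[a,\infty)$ with
\[
\sup_{a\le t\le a+cN_\var}
W_2\Big(\Law{u_\var(t)},\Psi_\var\big(\theta+\tfrac{\omega t}{\var},\Law{\bar u_\var(t)}\big)\Big)\le e^{-cN_\var}.
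\]
The same bound holds in total variation. For entire solutions, every $a\in\R$ is allowed.
\end{thm}

The next theorem reaches exponentially long times. A nonconstant $T$-periodic solution $\rho_*$ of $w'+Aw=B\bar J(w)$ is called a \emph{stable cycle} if the spectrum of the derivative of the time-$T$ map at $\rho_*(0)$ consists of the algebraically simple eigenvalue $1$ and a compact subset of the open unit disc.

\begin{thm}\label{thmD}
Suppose \ref{H1} and \ref{H2} are satisfied, $A$ has compact resolvent, and $\rho_*$ is a stable cycle in $\cal D$. There are $\delta_*,c,C>0$ and, for all small $\var$, periods $T_\var\to T$ and Lipschitz maps $\Gamma_\var:\T^m\times(\R/T_\var\Z)\to X$ with the following property. Let $\rho:[0,\infty)\to\cal D$ solve \eqref{eq:abs}, with $\|\rho(1)-\rho_*(0)\|\le\delta_*$. Then for every $a\ge CN_\var$ there is $s\in\R$ such that
\[
\big\|\rho(t)-\Gamma_\var\big(\theta+\tfrac{\omega t}{\var},t-s\big)\big\|\le(1+t-a)\,e^{-cN_\var},\qquad t\ge a.
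\]
\end{thm}

No arithmetic relation between $T_\var$ and $\omega/\var$ is assumed. Remark~\ref{rem:cycle} explains how the theorem applies to the laws of \eqref{eq:SPDE}.

Finally, the remainder in Theorem~\ref{thmA}(i) is optimal among estimates that are uniform over coefficients with given bounds. This is so within the class \eqref{eq:SPDE} with $\gamma=0$, and for any choice of averaging window. In the statement, $X,Y,A,B$ are the spaces and operators of the Fokker--Planck equation, constructed in Section~\ref{sec:FP}.

\begin{thm}\label{thmE}
Let $\omega$ satisfy \ref{H1}, and take $\gamma=0$, $\lambda=1$ in \eqref{eq:SPDE}. There are $R,r,M,C_0>0$ and, for each small $\var$, a drift satisfying \ref{H4} with these constants, together with two phases and corresponding solutions with densities $\rho^\pm:[-2,2]\to\cal D_R$, for which the following is true.

Let $\chi_\var$ be any probability measures on $[-1,1]$ with $\int|s|\,\chi_\var(ds)\to0$. Let $F_\var:\cal D_R\to Y$ be any maps with uniformly bounded Lipschitz constants. If $v^\pm(t)=\int\rho^\pm(t+s)\,\chi_\var(ds)$ satisfy
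\[
(v^\pm)'+Av^\pm=B\bigl(F_\var(v^\pm)+\cal E^\pm(t)\bigr)\qquad\text{on }[-1,1],
\]
then $\sup_t\|\cal E^+(t)\|+\sup_t\|\cal E^-(t)\|\ge e^{-C_0N_\var}$ for all small $\var$.
\end{thm}

\subsection{Illustrative models}

\begin{exam}
In \eqref{eq:SPDE}, take
\[
f(\theta,x,\mu)=a_1(\theta)S(x)+a_2(\theta)h+a_3(\theta)\int_Hy\,\mu(dy).
\]
Here $a_1,a_2,a_3$ are real analytic on $\T^m$, $h\in H$, and $S:H\to H$ is bounded and measurable, for instance a neural-field term with a bounded firing rate. The last two terms are the forcing and the mean-field feedback of the model in \cite[Section 2.3]{CCL}. The map $\rho\mapsto\int y\rho(y)\,\nu(dy)$ is bounded and linear from $L^2(\nu)$ to $H$. Hence \ref{H4} holds for every $R$, and \ref{H5} is clear. Theorem~\ref{thmC} applies for all values of $\lambda$ and all sizes of $a_1,a_2,a_3$.
\end{exam}

\begin{exam}
Consider $\partial_tu=\Delta u-\lambda(\omega t/\var)u-\gamma(\omega t/\var)u^3+a(\omega t/\var)h$ on a smooth bounded domain in $\R^d$, $d\le3$, with Dirichlet conditions. Let $\lambda,\gamma,a$ be real analytic and $h\in L^2$. Theorem~\ref{thmA} applies with $X=H_0^1$, $Y=L^2$, $A=-\Delta$, $B_0=(1+A)^{-1/2}$ and any ball $\cal D$. It also applies to bounded strong solutions of the Navier--Stokes equations on a torus of dimension two or three, with a force that is analytic in the phase and has values in $H^1$. There $X$ and $Y$ are the divergence-free fields in $H^2$ and $H^1$.
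\end{exam}

\section{The exponential averaging theorem}

In this section \ref{H1} and \ref{H2} are in force. We write $N=N_\var$, $K=K_\var$ and $\beta_k=k\cdot\omega/\var$. By \eqref{eq:N},
\begin{equation}\label{eq:gap}
|\beta_k|\ge N\qquad\text{for }0<|k|\le N.
\end{equation}

\subsection{Two-scale representation of solutions}

Let $0<\ell\le1$. For a complex Banach space $Z$, let $\cal W(Z)$ be the Banach space of series
\[
V(t,\theta)=\sum_{n\ge0}\sum_{k\in\Z^m}V_{n,k}\Big(\frac t\ell\Big)^ne^{ik\cdot\theta},
\qquad
\|V\|_{\cal W}:=\sum_{n,k}e^{r|k|/2}\|V_{n,k}\|_Z<\infty.
\]
For $\theta\in\T^m$ we put
\[
V^\theta(t):=V(t,\theta+\omega t/\var),\qquad|t|\le\ell.
\]

Bounded multilinear maps act on these spaces without increase of norm. For $\xi\in\cal D$, Cauchy's estimates and polarization give
\[
J(\theta,\xi+x)=\sum_{p\ge0}\sum_kJ_{p,k}[x,\dots,x]\,e^{ik\cdot\theta},
\qquad\|J_{p,k}\|\le M(e/r)^pe^{-r|k|},
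\]
with symmetric $p$-linear maps $J_{p,k}$. Consequently,
\begin{equation}\label{eq:comp}
\begin{gathered}
V\mapsto J(\cdot,V)\in\cal W(Y)\quad\text{and}\quad V\mapsto D_xJ(\cdot,V)\in\cal W(\cal L(X,Y))\\
\text{are bounded and Lipschitz on }\{\|V-\xi\|_{\cal W}\le r/8\},
\end{gathered}
\end{equation}
with constants independent of $\ell$ and $\xi$.

The proof of the next lemma is in the appendix. Its constants do not depend on $\ell$, $\omega$ or $\var$.

\begin{lem}\label{lem:linear}
Write $(E\xi)(t):=e^{-(t+\ell)A}\xi$, and fix $\theta_*\in\T^m$.
\begin{enumerate}
\item[(i)] $\|E\xi-\xi\|_{\cal W}\le C\ell^{3/8}\|A^{3/8}\xi\|$ for $\xi\in\Dom(A^{3/8})$.
\item[(ii)] There is a linear map $\cal T:\cal W(Y)\to\cal W(X)$ with $\|\cal T\|\le C\ell^{1/2}$, commuting with complex conjugation, such that $V=\cal TF$ satisfies
\[
V(-\ell,\theta_*)=0,\qquad(V^\theta)'+AV^\theta=BF^\theta\quad\text{on }[-\ell,\ell]\text{ for every }\theta.
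\]
\end{enumerate}
\end{lem}

This lets us embed any solution in an analytic family of solutions indexed by the phase.

\begin{prop}\label{prop:two}
There is $\ell\in(0,1/2]$, independent of $\var$, with the following property. Let $\rho:[-1,1]\to\cal D$ solve \eqref{eq:abs} with phase $\theta_0$. Then there is $V\in\cal W(X)$, real for real arguments, such that
\[
\|V-\rho(-\ell)\|_{\cal W}\le r/100,\qquad V^{\theta_0}=\rho\quad\text{on }[-\ell,\ell],
\]
and $V^\theta$ solves \eqref{eq:abs} with phase $\theta$ for every $\theta\in\T^m$.
\end{prop}

\begin{proof}
Put $\xi=\rho(-\ell)$ and $\theta_*=\theta_0-\omega\ell/\var$. The mild formula on $[-1,-\ell]$ and \eqref{eq:smooth} give $\|A^{3/8}\xi\|\le C$. By Lemma~\ref{lem:linear} and \eqref{eq:comp}, for small $\ell$ the map
\[
V\mapsto E\xi+\cal TJ(\cdot,V)
\]
is a contraction of the ball $\|V-\xi\|_{\cal W}\le r/100$. It preserves real-valued functions. For its fixed point, each $V^\theta$ solves \eqref{eq:abs} with phase $\theta$. Since $V^{\theta_0}(-\ell)=V(-\ell,\theta_*)=\xi$, uniqueness gives $V^{\theta_0}=\rho$.
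\end{proof}

\subsection{Estimates for Gaussian time averages}

From now on $\ell$ is fixed. Let $0<\delta\le\ell/2$ and set
\[
I=[-\delta,\delta],\qquad\eta=\exp\bigl(-N\min\{\delta^2/4,r/2\}\bigr).
\]
We take $N$ so large, depending on $\delta$, that
\[
\sqrt N\,e^{-3N\delta^2/8}\le\eta\le N^{-1/2}\le\delta.
\]
\emph{The constants in this subsection do not depend on $\delta$.} On $[-1,1]$, $K(s)$ is comparable to $\sqrt Ne^{-Ns^2/2}$. Hence $K(\delta)+\int_{\delta\le|s|\le1}K\le C\eta$.

Let $\cal S$ be the set of all solutions $\rho:[-1,1]\to\cal D$, each taken together with its phase $\theta_0$. For $\rho\in\cal S$, let $V_\rho$ be given by Proposition~\ref{prop:two}, and put $F_\rho=J(\cdot,V_\rho)$ and
\[
v_\rho=\int_{-1}^1K\rho\,ds,\qquad
j_\rho=\int_{-1}^1K(s)J\Big(\theta_0+\frac{\omega s}\var,\rho(s)\Big)ds,\qquad
G_\rho=j_\rho-\bar J(v_\rho).
\]
We first show that these averages forget the phase.

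\begin{lem}\label{lem:forget}
For all $\rho\in\cal S$ and $\theta\in\T^m$,
\begin{align}
\Big\|v_\rho-\int_IKV_\rho^\theta\,ds\Big\|+\Big\|j_\rho-\int_IKF_\rho^\theta\,ds\Big\|&\le C\eta,\label{eq:forget}\\
\|V_\rho(0,\theta)-v_\rho\|+\|G_\rho\|&\le CN^{-1/2}.\label{eq:size}
\end{align}
\end{lem}

\begin{proof}
Write $V=V_\rho$ and $F=F_\rho$. Both have $\cal W$-norm at most $C$. We claim that
\begin{equation}\label{eq:osc}
\Big|\int_IK(s)(s/\ell)^ne^{i\beta_ks}\,ds\Big|\le C\eta,\qquad n\ge0,\quad0<|k|\le N.
\end{equation}
Replace $I$ by the other three sides of the rectangle between $I$ and $I+\frac{i\delta}2\operatorname{sgn}\beta_k$. On this contour $|s|\le\ell$. On the vertical sides $|e^{-Ns^2/2+i\beta_ks}|\le e^{-3N\delta^2/8}$. On the horizontal side, \eqref{eq:gap} gives the bound $e^{N\delta^2/8-N\delta/2}\le e^{-3N\delta^2/8}$. This proves \eqref{eq:osc}.

The modes with $|k|>N$ have total size at most $Ce^{-rN/2}\le C\eta$. Hence, for every $\theta$,
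\[
\int_IKV^\theta\,ds=\sum_nV_{n,0}\int_IK(s)(s/\ell)^n\,ds+O(\eta),
\]
and likewise for $F$. The sum does not depend on $\theta$. For $\theta=\theta_0$ the left side equals $v_\rho+O(\eta)$, and the corresponding integral of $F$ equals $j_\rho+O(\eta)$. This proves \eqref{eq:forget}. Since $\int K|s|\,ds\le CN^{-1/2}$, it also gives
\[
\|v_\rho-V_{0,0}\|+\|j_\rho-F_{0,0}\|\le CN^{-1/2}.
\]

The equations for the functions $V^\theta$ say that $(\partial_t+\var^{-1}\omega\cdot\partial_\theta+A)V=BF$ on every bounded spectral subspace of $A$. Comparing coefficients yields
\[
V_{0,k}=(A+i\beta_k)^{-1}\bigl(BF_{0,k}-\ell^{-1}V_{1,k}\bigr),\qquad k\ne0.
\]
For real $\beta$ with $|\beta|\ge N$, the spectral theorem gives
\begin{equation}\label{eq:res}
\|(A+i\beta)^{-1}\|\le N^{-1},\qquad\|(A+i\beta)^{-1}B\|\le CN^{-1/2}.
\end{equation}
Summing over $0<|k|\le N$ and adding the tail, we get $\|V(0,\theta)-V_{0,0}\|\le CN^{-1/2}$. This gives the first bound in \eqref{eq:size}. Since $F_{0,0}$ is the mean of $J(\theta,V(0,\theta))$ over $\theta$, it follows that $\|F_{0,0}-\bar J(v_\rho)\|\le CN^{-1/2}$, which gives the second.
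\end{proof}

Next we show that a single Gaussian average controls the difference of two solutions. For a continuous function $d$ on $I$ with values in $X$ or $Y$, define
\[
\|d\|_*:=\sup\Big\{\Big\|\int_I\varphi Kd\,ds\Big\|:\ \varphi:I\to\mathbb C\text{ measurable},\ |\varphi|\le1\Big\}.
\]

\begin{lem}\label{lem:observe}
For each $L_0>0$ there are $\delta_0,C>0$ with the following property. Let $N^{-1/2}\le\delta\le\delta_0$. Suppose $d'+Ad=Bg$ on $I$, where $g$ is continuous and $\|g(s)\|\le L_0\|d(s)\|$. Then
\[
\|d\|_*+\|d(0)\|\le C\Big(\Big\|\int_IKd\,ds\Big\|+K(\delta)\|d(-\delta)\|\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a scalar estimate.}
Let $\alpha\ge0$, and suppose that scalar functions $y$ and $h\in L^2(I)$ satisfy
\begin{equation}\label{eq:scalar}
y'+(Ns+\alpha)y=(1+\alpha)^{1/2}h\qquad\text{on }I.
\end{equation}
Write $|\cdot|_p$ for the norm of $L^p(I)$. We prove that, with an absolute constant $C$,
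\begin{equation}\label{eq:scalarest}
|y|_1+N^{-1/4}|y|_2\le C\Big(\Big|\int_Iy\Big|+|y(-\delta)|+\delta^{1/2}N^{-1/4}|h|_2\Big).
\end{equation}

We integrate \eqref{eq:scalar} outward from the point $\sigma=-\min\{\delta,\alpha/N\}$. For $\tau$ between $\sigma$ and $s$ we have $(N\tau+\alpha)(s-\tau)\ge0$, so the propagator from $\tau$ to $s$ is
\[
\Lambda(s,\tau)=\exp\Big(-|N\tau+\alpha||s-\tau|-\frac N2(s-\tau)^2\Big).
\]
Thus $y=y_0+y_1$, where
\[
y_0(s)=\Lambda(s,\sigma)y(\sigma),\qquad
y_1(s)=(1+\alpha)^{1/2}\int_\sigma^s\Lambda(s,\tau)h(\tau)\,d\tau.
\]
We claim that
\begin{equation}\label{eq:y1}
|y_1|_1+N^{-1/4}|y_1|_2\le C\delta^{1/2}N^{-1/4}|h|_2.
\end{equation}

Suppose first that $\alpha\le2N\delta$, so that $1+\alpha\le3N\delta$. Young's convolution inequality gives $|y_1|_2\le C(N\delta)^{1/2}N^{-1/2}|h|_2$. Integrating first in $s$ and then using the Cauchy--Schwarz inequality gives
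\begin{align*}
|y_1|_1&\le C(N\delta)^{1/2}\int_I|h(\tau)|\min\{N^{-1/2},|N\tau+\alpha|^{-1}\}\,d\tau\\
&\le C(N\delta)^{1/2}N^{-3/4}|h|_2.
\end{align*}
If instead $\alpha>2N\delta$, then $N\tau+\alpha\ge\alpha/2\ge1$ on $I$. Hence
\[
|y_1|_2\le C\alpha^{-1/2}|h|_2\le C(N\delta)^{-1/2}|h|_2,\qquad
|y_1|_1\le(2\delta)^{1/2}|y_1|_2\le CN^{-1/2}|h|_2.
\]
Since $N\delta^2\ge1$, \eqref{eq:y1} follows in both cases.

For the homogeneous part, $|y_0|_1+N^{-1/4}|y_0|_2\le CN^{-1/2}|y(\sigma)|$. If $\alpha>N\delta$, then $\sigma=-\delta$ and \eqref{eq:scalarest} follows. Otherwise $\Lambda(s,\sigma)=e^{-N(s-\sigma)^2/2}$ and $[\sigma,\sigma+N^{-1/2}]\subset I$. Therefore
\[
N^{-1/2}|y(\sigma)|\le C\Big|\int_Iy_0\Big|\le C\Big(\Big|\int_Iy\Big|+|y_1|_1\Big),
\]
and \eqref{eq:scalarest} follows again.

\emph{Step 2: the vector estimate.}
Represent $X$ as an $L^2$ space on which $A$ is multiplication by a function $\alpha\ge0$. Since $K'=-NsK$, the components of $y=Kd$ and $h=KB_0g$ satisfy \eqref{eq:scalar} at almost every point of the underlying measure space. Square \eqref{eq:scalarest} and integrate over that space. This gives
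\begin{align*}
\|d\|_*+N^{-1/4}\|Kd\|_{L^2(I;X)}
&\le C\Big\|\int_IKd\,ds\Big\|+CK(\delta)\|d(-\delta)\|\\
&\quad+C\delta^{1/2}\|B_0\|L_0N^{-1/4}\|Kd\|_{L^2(I;X)}.
\end{align*}
For small $\delta_0$ the last term is absorbed on the left.

Finally, \eqref{eq:smooth} and the singular Gronwall inequality give $\|d(0)\|\le C\|d(s)\|$ for $s\in[-\delta,0]$. As $K\ge c\sqrt N$ on $[-N^{-1/2},0]$, we obtain $\|d(0)\|\le CN^{-1/4}\|Kd\|_{L^2(I;X)}$.
\end{proof}

The two lemmas allow us to compare solutions with different phases. Let $L_0$ be the Lipschitz constant of $J$ from Remark~\ref{rem:basic}(i), and assume $\delta\le\delta_0$.

\begin{prop}\label{prop:close}
For large $N$ and all $\rho_1,\rho_2\in\cal S$, $\theta\in\T^m$,
\begin{align}
\|V_{\rho_1}(0,\theta)-V_{\rho_2}(0,\theta)\|&\le C\|v_{\rho_1}-v_{\rho_2}\|+C\eta,\label{eq:closeV}\\
\|G_{\rho_1}-G_{\rho_2}\|&\le C_*\delta\|v_{\rho_1}-v_{\rho_2}\|+C\eta,\label{eq:closeG}
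\end{align}
where $C$ and $C_*$ do not depend on $\delta$.
\end{prop}

\begin{proof}
Abbreviate $V_{\rho_i},F_{\rho_i},v_{\rho_i},j_{\rho_i}$ to $V_i,F_i,v_i,j_i$. If $\|v_1-v_2\|\ge r/100$, both bounds follow from \eqref{eq:size} and $N^{-1/2}\le\delta$.

Assume $\|v_1-v_2\|<r/100$. By \eqref{eq:size} and Proposition~\ref{prop:two}, $\|\rho_i(-\ell)-v_i\|\le r/50$ for large $N$. So $V_1$ and $V_2$ lie in the ball of radius $r/8$ about $\rho_1(-\ell)$ in $\cal W(X)$. By \eqref{eq:comp},
\[
L:=\int_0^1D_xJ\bigl(\cdot,\tau V_1+(1-\tau)V_2\bigr)\,d\tau
\qquad\text{satisfies}\qquad\|L\|_{\cal W}\le C.
\]
Put $d=V_1^\theta-V_2^\theta$ and $g=F_1^\theta-F_2^\theta=L^\theta d$. Then $d'+Ad=Bg$, and by \eqref{eq:forget},
\begin{equation}\label{eq:avgs}
\int_IKd\,ds=v_1-v_2+O(\eta),\qquad\int_IKg\,ds=j_1-j_2+O(\eta).
\end{equation}
Lemma~\ref{lem:observe} yields
\begin{equation}\label{eq:dstar}
\|d\|_*+\|d(0)\|\le C\|v_1-v_2\|+C\eta,
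\end{equation}
which contains \eqref{eq:closeV}.

For $|\varphi|\le1$, expanding $L$ gives
\begin{equation}\label{eq:expand}
\int_I\varphi Kg\,ds=\sum_{n,k}e^{ik\cdot\theta}L_{n,k}\int_I\varphi(s)(s/\ell)^ne^{i\beta_ks}K(s)d(s)\,ds.
\end{equation}
In particular $\|g\|_*\le C\|d\|_*$. Now take $\varphi=1$. The terms with $n\ge1$ contribute at most $C\delta\|d\|_*$, and those with $|k|>N$ contribute at most $C\eta$. For $n=0$ and $0<|k|\le N$, integration by parts in the equation for $d$ gives
\[
(A-i\beta_k)\int_Ie^{i\beta_ks}Kd\,ds
=B\int_Ie^{i\beta_ks}Kg\,ds-N\int_Ise^{i\beta_ks}Kd\,ds-\bigl[e^{i\beta_ks}Kd\bigr]_{-\delta}^{\delta}.
\]
By \eqref{eq:res}, the integral on the left has norm at most
\[
CN^{-1/2}\|g\|_*+\delta\|d\|_*+C\eta\le C\delta\|d\|_*+C\eta.
\]
Combining these bounds with \eqref{eq:avgs}--\eqref{eq:expand}, we obtain
\[
\|j_1-j_2-L_{0,0}(v_1-v_2)\|\le C\delta\|v_1-v_2\|+C\eta.
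\]
The operator $L_{0,0}$ is the mean of $L(0,\theta)$ over $\theta$. By \eqref{eq:size}, it differs from $\int_0^1D\bar J(\tau v_1+(1-\tau)v_2)\,d\tau$ by at most $CN^{-1/2}\le C\delta$. The latter operator maps $v_1-v_2$ to $\bar J(v_1)-\bar J(v_2)$. This proves \eqref{eq:closeG}.
\end{proof}

\subsection{Proof of the exponential averaging theorem}

We use Kirszbraun's theorem \cite[Theorem 1.12]{BL}: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same Lipschitz constant.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix $\delta\le\min\{\ell/2,\delta_0\}$ with $C_*\delta\le\kappa/2$. Let $\cal N$ be a maximal subset of $\{v_\rho:\rho\in\cal S\}$ whose points are at mutual distance at least $\eta^{1/2}$. For each point of $\cal N$, select one solution $\rho$ that produces it. By Proposition~\ref{prop:close}, for large $N$ the maps
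\[
v_\rho\mapsto G_\rho\quad\text{on }\cal N,\qquad
(\theta,v_\rho)\mapsto V_\rho(0,\theta)-v_\rho\quad\text{on }\T^m\times\cal N
\]
have Lipschitz constants at most $\kappa/2+C\eta^{1/2}\le\kappa$ and $C$, respectively. Here $\T^m$ is embedded in $\R^{2m}$, and the Lipschitz bound in $\theta$ comes from $\|V_\rho\|_{\cal W}\le C$. By \eqref{eq:size}, both maps take values in balls of radius $CN^{-1/2}$.

Extend them by Kirszbraun's theorem and compose with the projections onto these balls. Call the results $G_\var(x)$ and $\Phi_\var(\theta,x)-x$. Every $v_\rho$ lies within $\eta^{1/2}$ of $\cal N$. So Proposition~\ref{prop:close} gives
\begin{equation}\label{eq:net}
\|G_\rho-G_\var(v_\rho)\|+\|V_\rho(0,\theta)-\Phi_\var(\theta,v_\rho)\|\le C\eta^{1/2},
\qquad\rho\in\cal S,\ \theta\in\T^m.
\end{equation}

Let $\rho:\cal I\to\cal D$ be a solution with phase $\theta$, and let $t\in\cal I^-$. The translate $\rho_t=\rho(t+\cdot)$ belongs to $\cal S$, with phase $\theta+\omega t/\var$. Moreover,
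\[
v(t)=v_{\rho_t},\qquad\rho(t)=V_{\rho_t}(0,\theta+\omega t/\var).
\]
Averaging the mild formula over translates gives $v'+Av=Bj_{\rho_t}$, where $j_{\rho_t}=\bar J(v(t))+G_{\rho_t}$. Thus \eqref{eq:net} proves (i) with the bound $C\eta^{1/2}$.

For large $N$, $v(t)$ lies within $r/8$ of $\cal D$. As long as $\|w-v\|\le r/8$, \eqref{eq:smooth} gives
\[
\|w(t)-v(t)\|\le C\int_a^t\bigl(1+(t-s)^{-1/2}\bigr)\bigl(\|w(s)-v(s)\|+\eta^{1/2}\bigr)ds.
\]
By the singular Gronwall inequality,
\begin{equation}\label{eq:gron}
\|w(t)-v(t)\|\le Ce^{C(t-a)}\eta^{1/2}.
\end{equation}
If $c$ is small and $N$ is large, the right side is at most $\eta^{1/4}$ for $t-a\le cN$. So $w$ exists on the stated interval. Since $\Phi_\var$ is Lipschitz, (ii) follows after decreasing $c$ and increasing $N_0$.

Suppose that $A$ has compact resolvent. For $\rho\in\cal S$ we have $\|A^{3/8}\rho(s)\|\le C(1+s)^{-3/8}$, so $\{v_\rho\}$ is bounded in $\Dom(A^{3/8})$. Choose a finite-rank spectral projection $P$ with $\|v_\rho-Pv_\rho\|\le\eta$ for all $\rho\in\cal S$. Replace $G_\var$ by $G_\var\circ P$, mollified at scale $\eta$ in the range of $P$. The new map is smooth, obeys the same bounds, and still satisfies \eqref{eq:net}.
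\end{proof}

\subsection{Quasi-periodicity near a stable cycle}

\begin{proof}[Proof of Theorem~\ref{thmD}]
For $G\in C_b^1(X,Y)$, let $S(t,x,G)$ be the solution of $w'+Aw=B(\bar J(w)+G(w))$ with $w(0)=x$. The nonlinearity is jointly $C^1$ in $(w,G)$. For such semilinear parabolic equations, the solution is jointly $C^1$ in positive time, initial value and parameter \cite[Section 3.4]{He}.

Put $x_*=\rho_*(0)$ and $\cal M=D_xS(T,x_*,0)$. Let $\psi$ be the linear functional with $\psi\cal M=\psi$ and $\psi(\rho_*'(0))=1$. The implicit function theorem gives a $C^1$ function $\tau(x,G)$ near $(x_*,0)$ such that $\tau(x_*,0)=T$ and $\psi(S(\tau,x,G)-x_*)=0$. Set
\[
\Pi(x,G)=S(\tau(x,G),x,G).
\]
Then $D_x\Pi(x_*,0)=(I-\rho_*'(0)\otimes\psi)\cal M$ has spectral radius less than one. Hence there are an equivalent norm, a small closed ball $\cal B$ about $x_*$, and $q,\kappa\in(0,1)$ with the following property. If $\|G\|_{C_b^1}\le2\kappa$, then $\Pi(\cdot,G)$ is a $q$-contraction of $\cal B$ into a fixed smaller concentric ball. We may also assume that, on $\cal B$, the function $\tau$ is uniformly Lipschitz with values in $[T/2,2T]$, and that $S(t,\cdot,G)$ is defined and uniformly Lipschitz for $t\le2T$.

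Apply Theorem~\ref{thmA} with this $\kappa$ and a smooth $G_\var$, and put $\zeta=e^{-cN}$. Let $x_\var$ be the fixed point of $\Pi(\cdot,G_\var)$. The solution $w_\var(t)=S(t,x_\var,G_\var)$ has period $T_\var=\tau(x_\var,G_\var)$. Since $\sup\|G_\var\|\to0$, we have $x_\var\to x_*$ and $T_\var\to T$. The $C^1$ regularity of $S$ near $(T,x_*,0)$ gives $\|w_\var(h)-x_\var\|\le Ch$ for small $h>0$. Hence $w_\var$ is Lipschitz in time, uniformly in $\var$.

Let $v=[\rho]_\var$. If $\delta_*$ and $\var$ are small, then $v(1)\in\cal B$. Define $t_0=1$ and $t_{n+1}=t_n+\tau(v(t_n),G_\var)$. By Theorem~\ref{thmA}(ii),
\[
\|v(t)-S(t-t_n,v(t_n),G_\var)\|\le\zeta,\qquad t_n\le t\le t_{n+1}.
\]
By induction, $v(t_n)\in\cal B$ and $\|v(t_n)-x_\var\|\le C(q^n+\zeta)$.

Let $a\ge CN$, and choose $n_0$ with $t_{n_0}\le a<t_{n_0+1}$. If $C$ is large, then $q^{n_0}\le\zeta$. For $n\ge n_0$ we therefore have
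\[
|t_{n+1}-t_n-T_\var|\le C\zeta,\qquad
\|v(t)-w_\var(t-t_n)\|\le C\zeta\quad\text{on }[t_n,t_{n+1}].
\]
Adding up the errors in the return times gives
\[
\|v(t)-w_\var(t-t_{n_0})\|\le C(1+t-a)\zeta,\qquad t\ge a.
\]
Take $\Gamma_\var(\theta,t)=\Phi_\var(\theta,w_\var(t))$ and $s=t_{n_0}$. Theorem~\ref{thmA}(i) gives the result, with a smaller $c$.
\end{proof}

\section{Averaging in the Space of Probability Measures}

\subsection{The equation for the densities}\label{sec:FP}

Assume \ref{H3}, and set $X=L^2(\nu)$ and $Y=L^2(\nu;U)$. By path continuity, $P_t$ is strongly continuous on $X$. So $P_t=e^{-tA}$ with $A\ge0$ self-adjoint. The following lemma is of a standard kind. We prove it to show that \ref{H3} alone suffices.

\begin{lem}\label{lem:FP}
There is a linear map $D:\Dom(A^{1/2})\to Y$ with $\|D\varphi\|^2=2\|A^{1/2}\varphi\|^2$ and the following property. Put $B_0=(D(1+A)^{-1/2})^*$, so that $B=D^*$. Let $h:[0,T]\times H\to U$ be bounded and Borel, and let $\rho_0\in X$ be a probability density. Then
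\[
du=[b(u)+Qh(t,u)]\,dt+Q\,dW_t,\qquad\Law{u(0)}=\rho_0\nu,
\]
has a solution, which is unique in law. Its laws have densities $\rho(t)\in X$, and $\rho$ is the unique solution of
\begin{equation}\label{eq:FP}
\rho'+A\rho=B(h\rho),\qquad\rho(0)=\rho_0.
\end{equation}
\end{lem}

\begin{proof}
Let $z$ be the stationary solution of the equation in \ref{H3}, and let $(\cal F_t)$ be generated by $z_0$ and $W$. For $\varphi\in\Dom(A)$,
\[
M_t=\varphi(z_t)-\varphi(z_0)+\int_0^tA\varphi(z_s)\,ds
\]
is a square-integrable martingale with stationary increments. So $\E M_t^2$ is linear in $t$. Letting $t\to0$ in $\E(\varphi(z_t)-\varphi(z_0))^2=2\inpro{\varphi-P_t\varphi,\varphi}$ shows that $\E M_t^2=2t\inpro{A\varphi,\varphi}$.

By martingale representation, $M_t=\int_0^t\inpro{\zeta_s,dW_s}$. For $e\in U$ and $\tau>0$,
\[
\frac1\tau\E\Big[\int_s^{s+\tau}\inpro{\zeta_\sigma,e}\,d\sigma\Bigm|\cal F_s\Big]
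=\frac1\tau\E\bigl[(M_{s+\tau}-M_s)\inpro{W_{s+\tau}-W_s,e}\bigm|\cal F_s\bigr].
\]
By \ref{H3}, the right side is a function of $z_s$, and this function does not depend on $s$. As $\tau\to0$, the left side converges to $\inpro{\zeta_s,e}$ in $L^2([0,T]\times\Omega)$. By stationarity, $\zeta_s=D\varphi(z_s)$ for some $D\varphi\in Y$, and $\|D\varphi\|^2=2\inpro{A\varphi,\varphi}$. Extend $D$ to $\Dom(A^{1/2})$ by continuity.

For $\varphi\in\Dom(A)$, the curve $s\mapsto P_{t-s}\varphi$ is $C^1$ in $X$ and continuous in $\Dom(A)$. Apply the decomposition above to its values on the intervals of a partition of $[0,t]$, and let the mesh tend to zero. The drift terms cancel in $L^2$, leaving
\begin{equation}\label{eq:clark}
\varphi(z_t)=P_t\varphi(z_0)+\int_0^t\inpro{DP_{t-s}\varphi(z_s),dW_s}.
\end{equation}

Let $Z_t$ be the stochastic exponential of $\int_0^t\inpro{h(s,z_s),dW_s}$. By Girsanov's theorem and \ref{H3}, the solution $u$ exists and is unique in law, and
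\[
\E\varphi(u_t)=\E[\rho_0(z_0)Z_t\varphi(z_t)].
\]
The Cauchy--Schwarz inequality bounds this by $e^{t\|h\|_\infty^2/2}\|\rho_0\|\|\varphi\|$. So $\rho(t)$ exists and is bounded in $X$ on $[0,T]$. By \eqref{eq:clark} and It\^o's isometry,
\[
\inpro{\rho(t),\varphi}=\inpro{\rho_0,P_t\varphi}+\int_0^t\inpro{h(s)\rho(s),DP_{t-s}\varphi}_Y\,ds.
\]
This is the mild form of \eqref{eq:FP}. Continuity and uniqueness follow from \eqref{eq:smooth}.
\end{proof}

\subsection{The autonomous McKean--Vlasov equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \ref{H4}, the flux $J(\theta,\rho)=\rho f(\theta,\cdot,\rho)$ satisfies \ref{H2} with $\cal D=\cal D_R$ and the bound $M(R+r)$. By Lemma~\ref{lem:FP}, the densities in (iii) solve \eqref{eq:abs}. Let $G_\var$ and $\Phi_\var$ be given by Theorem~\ref{thmA} with $\kappa=1/2$. Equation \eqref{eq:abseff} need not preserve positivity, so we modify it.

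Let $\pi$ be the metric projection of $X$ onto the closed convex set $\cal D_R$. For $a\ge0$, let $\Theta_a$ be the projection of $U$ onto its closed ball of radius $a$. Then
\[
\|\Theta_ay-\Theta_{a'}y'\|\le\|y-y'\|+|a-a'|.
\]
Define $\Psi_\var=\pi\circ\Phi_\var$ and, for $\rho\in X$,
\[
\hat J_\var(\rho)(x)=\Theta_{M\rho(x)^+}\bigl(\bar J(\pi\rho)(x)+G_\var(\rho)(x)\bigr).
\]
The map $\hat J_\var:X\to Y$ is Lipschitz, uniformly in $\var$. Put $f_\var(x,\rho)=\hat J_\var(\rho)(x)/\rho(x)$ if $\rho(x)>0$, and $f_\var(x,\rho)=0$ otherwise. We represent elements of $X$ and $Y$ by the limits of their conditional expectations along a fixed generating sequence of finite partitions, and by zero where the limit fails to exist. Then $f_\var$ is jointly Borel, and
\[
\|f_\var\|\le M,\qquad\hat J_\var(\rho)=\rho f_\var(\cdot,\rho).
\]

(i) Let $w_0\in X$ be a probability density. The equation
\begin{equation}\label{eq:FPeff}
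w'+Aw=B\hat J_\var(w),\qquad w(0)=w_0,
\end{equation}
has a unique global solution in $X$. This solution satisfies \eqref{eq:FP} with $h(t,x)=f_\var(x,w(t))$. By Lemma~\ref{lem:FP}, $w(t)$ is the density of the process with drift $h$. That process therefore solves \eqref{eq:geneff}. Conversely, the densities of any solution of \eqref{eq:geneff} solve \eqref{eq:FPeff}. They determine $h$, and hence the law of the solution.

(ii) For $\rho\in\cal D_R$ we have $\|\bar J(\rho)(x)\|\le M\rho(x)$, so $\Theta_{M\rho(x)}$ fixes $\bar J(\rho)(x)$. Hence
\[
\|\hat J_\var(\rho)-\bar J(\rho)\|\le\|G_\var(\rho)\|\le CN_\var^{-1/2}.
\]
The integral in (ii) is the $L^1(\nu;U)$ norm of $\hat J_\var(\rho)-\bar J(\rho)$. The bound for $\Psi_\var$ follows from $\pi\rho=\rho$.

(iii) Let $v=[\rho]_\var$, and let $j$ be the same average of the flux $J(\theta+\omega t/\var,\rho(t))$. Since $K_\var$ is a probability density,
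\[
v(t)\in\cal D_R,\qquad\|j(t)(x)\|\le Mv(t)(x)\quad\text{for $\nu$-a.e. }x.
\]
Thus the truncation fixes $j(t)$. By \eqref{eq:net},
\[
\|\hat J_\var(v(t))-j(t)\|\le\|\bar J(v(t))+G_\var(v(t))-j(t)\|\le e^{-cN_\var},\qquad t\in\cal I^-.
\]
Since $v'+Av=Bj$, the function $v$ solves the equation in \eqref{eq:FPeff} on all of $\cal I^-$ up to this remainder. The argument for \eqref{eq:gron} gives
\[
\|v(t)-\Law{\bar u(t)}\|\le Ce^{C(t-a)}e^{-cN_\var}.
\]
Also $\pi\rho(t)=\rho(t)$, so Theorem~\ref{thmA}(i) gives $\|\rho(t)-\Psi_\var(\theta+\omega t/\var,v(t))\|\le e^{-cN_\var}$. These two bounds prove (iii), with a smaller $c$.
\end{proof}

\subsection{Uniform absorption}

The cubic term brings every law into a fixed set $\cal D_R$ in a fixed time. The proof uses coupling by change of measure, as in \cite{Wa}.

\begin{lem}\label{lem:absorb}
Let $\gamma>0$ and suppose \ref{H5} is satisfied. There is $R=R(\gamma,\lambda,K_f)$ such that every solution $u$ of \eqref{eq:SPDE} on $[s,\infty)$ has $\Law{u(t)}\in\cal D_R$ for $t\ge s+2$.
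\end{lem}

\begin{proof}
Since $(a^3-b^3)(a-b)\ge(a-b)^4/4$ for real $a,b$, we have
\begin{equation}\label{eq:mono}
\inpro{u^3-z^3,u-z}\ge\tfrac14\|u-z\|^4.
\end{equation}
Let $z$ be a stationary solution of the equation with $f=0$, driven by the same noise, and let $y=u-z$. The noise cancels, and \eqref{eq:mono} gives
\[
\frac d{dt}\|y\|^2\le(2|\lambda|+1)\|y\|^2-\frac\gamma2\|y\|^4+\|f\|^2.
\]
By \ref{H5} and Jensen's inequality, $q=\E\|y\|^2$ satisfies $q'\le C(1+q)-\gamma q^2/2$. So $q(t)\le C$ for $t\ge s+1$, whatever the initial law. By \ref{H5}, $\|f\|$ is then bounded along the solution by a deterministic constant $M_0$ for $t\ge s+1$.

Fix $t\ge s+2$. Start a new process $z$ at time $t-1$, independently and with law $\nu$. Let it solve \eqref{eq:SPDE} with $f$ replaced by
\[
M_1\frac{u-z}{\|u-z\|},\qquad M_1\ge M_0,
\]
until it meets $u$, and set $z=u$ afterwards. This drift is bounded, and it is locally Lipschitz before the meeting time. For large $M_1$, before that time $y=u-z$ satisfies
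\[
\frac d{d\tau}\|y\|\le|\lambda|\|y\|-\frac\gamma4\|y\|^3+M_0-M_1\le-\frac\gamma8\|y\|^3-\frac{M_1}2.
\]
Choose $M_1$ so large that also $\int_0^\infty(\gamma x^3/8+M_1/2)^{-1}dx<1$. Then $z(t)=u(t)$ almost surely.

On $[t-1,t]$, the process $z$ solves the equation with $f=0$ perturbed by an adapted drift bounded by $M_1$. By Girsanov's theorem, there is an equivalent measure $\P'$ under which $z$ is a stationary solution of the unperturbed equation, and $\E'(d\P/d\P')^2\le e^{M_1^2}$. Therefore, for bounded Borel $\varphi$,
\[
|\E\varphi(u(t))|=\Big|\E'\Big[\frac{d\P}{d\P'}\varphi(z(t))\Big]\Big|\le e^{M_1^2/2}\|\varphi\|_{L^2(\nu)}.
\]
We may take $R=e^{M_1^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $R$ from Lemma~\ref{lem:absorb}, and apply Theorem~\ref{thmB}(iii) with $\cal I=[s+2,\infty)$. For probability densities $\rho,\tilde\rho$, the total variation distance is at most $\|\rho-\tilde\rho\|_{L^2(\nu)}$. Leaving their common mass in place also gives
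\[
W_2^2(\rho\nu,\tilde\rho\nu)\le2\int_H\|x\|^2|\rho-\tilde\rho|\,d\nu\le C\|\rho-\tilde\rho\|_{L^2(\nu)}.
\]
Both bounds follow after decreasing $c$. For an entire solution, take $s=a-3$.
\end{proof}

\begin{rem}\label{rem:cycle}
For $f=0$, Lemma~\ref{lem:absorb} says that $P_2$ has a kernel with $\sup_x\|p_2(x,\cdot)\|_{L^2(\nu)}\le R$. So $P_2$ is Hilbert--Schmidt and $A$ has compact resolvent. Since $A1=0$ and $D1=0$, the function $\rho-1$ solves an equation of the form \eqref{eq:abs} in the space of mean-zero elements of $L^2(\nu)$. Under the hypotheses of Theorem~\ref{thmC}, Theorem~\ref{thmD} therefore applies to the laws of \eqref{eq:SPDE} near any periodic law of the averaged equation that is a stable cycle in this space.
\end{rem}

\subsection{Optimality of the exponent}

The obstruction is a resonance between the forcing and a high harmonic of a slow rotation of the mean.

\begin{proof}[Proof of Theorem~\ref{thmE}]
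Here $\nu=\cal N(0,\frac12(1-\Delta)^{-1})$. Let $e_1,e_2,e_3$ be orthonormal eigenfunctions of $1-\Delta$, with eigenvalues $a_1,a_2,a_3$. For $x\in\R^3$, the translate of $\nu$ by $\sum x_ie_i$ has the density
\[
\rho_x=\exp\sum_{i=1}^3\bigl(2a_ix_i\inpro{\cdot,e_i}-a_ix_i^2\bigr).
\]
The map $x\mapsto\rho_x\in X$ is smooth. Fix $R$ with $\rho_x\in\cal D_R$ for $|x|\le3$.

Put $n=N_\var+1$. By \eqref{eq:N}, there is $k$ with $0<|k|\le n$ and $|k\cdot\omega|<\var n$. Set
\[
\beta=\frac{k\cdot\omega}{\var n}\in(-1,1),\qquad\delta=\bigl(2e(R+1)\bigr)^{-n},
\]
\[
g(\theta,x)=\Bigl(-\beta x_2,\ \beta x_1,\ \delta\operatorname{Re}\bigl[(x_1-ix_2)^ne^{ik\cdot\theta}\bigr]\Bigr).
\]
With $x_i(\mu)=\int\inpro{y,e_i}\,\mu(dy)$, define
\[
f(\theta,\cdot,\mu)=\sum_{i=1}^3\bigl(a_ix_i(\mu)+g_i(\theta,x(\mu))\bigr)e_i.
\]
On the domain \eqref{eq:dom} with $r=1$ we have $|x_i(\rho)|\le R+1$, so the holomorphic extension of $g_3$ is bounded by one. Hence \ref{H4} holds with $M$ independent of $\var$.

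Choose phases $\theta^\pm$ with $\cos(k\cdot\theta^\pm)=\pm1$. Since $n\beta=k\cdot\omega/\var$, the curves
\[
x^\pm(t)=(\cos\beta t,\ \sin\beta t,\ \pm\delta t)
\]
solve $x'=g(\theta^\pm+\omega t/\var,x)$. If $z$ is the stationary solution with $f=0$, then $z+\sum x_i^\pm e_i$ solves \eqref{eq:SPDE} on $[-2,2]$, with densities $\rho^\pm(t)=\rho_{x^\pm(t)}\in\cal D_R$.

The function $\varphi=\inpro{\cdot,e_3}$ satisfies $A\varphi=a_3\varphi$ and $\|D\varphi\|=1$. Write $s_\var=\int s\,\chi_\var(ds)$, so that $\inpro{v^\pm(t),\varphi}=\pm\delta(t+s_\var)$. Testing the equations for $v^\pm$ with $\varphi$ gives, for almost every $t$,
\[
\pm\delta\bigl(1+a_3(t+s_\var)\bigr)=\inpro{F_\var(v^\pm(t))+\cal E^\pm(t),D\varphi}.
\]
On the other hand,
\[
\|v^+(t)-v^-(t)\|\le C\delta\Big(|t|+\int|s|\,\chi_\var(ds)\Big).
\]
Subtract the two identities and take $|t|$ and $\var$ small. This gives $\|\cal E^+(t)\|+\|\cal E^-(t)\|\ge\delta\ge e^{-C_0N_\var}$, with $C_0=2\log(2e(R+1))$.
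\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
\emph{Step 1: the free evolution.}
Let $\pi_n(a)=e^{-a}a^n/n!$ be the Poisson weights. Then
\[
(E\xi)(t)=\sum_{n\ge0}(-1)^n\pi_n(\ell A)\xi\,(t/\ell)^n.
\]
Stirling's formula gives $\pi_n(a)\le(n+1)^{-1/2}$ for $a\ge0$. By the Cauchy--Schwarz inequality, for any set of indices $n$ and any weights $b_n>0$,
\begin{equation}\label{eq:poisson}
\sum_n\|\pi_n(\ell A)\xi\|\le\Big(\sum_n\frac1{b_n^2\sqrt{n+1}}\Big)^{1/2}
\Big(\sum_nb_n^2\inpro{\pi_n(\ell A)\xi,\xi}\Big)^{1/2}.
\end{equation}
Take $n\ge1$ and $b_n=n^{3/8}$. The first sum on the right converges, and $\sum_nn^{3/4}\pi_n(a)\le a^{3/4}$ by Jensen's inequality. Together with $1-e^{-a}\le a^{3/8}$, this proves (i).

Next take all $n\ge0$ and $b_n=1+|\sqrt n-\sqrt p|$, where $p\ge1$. Grouping the indices by the integer part of $\sqrt n$ shows that the first sum on the right of \eqref{eq:poisson} is bounded uniformly in $p$. For $a>0$,
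\[
\sum_n\pi_n(a)(\sqrt n-\sqrt a)^2\le a^{-1}\sum_n\pi_n(a)(n-a)^2=1.
\]
Hence $\sum_nb_n^2\pi_n(a)\le(2+|\sqrt a-\sqrt p|)^2$ for all $a\ge0$, and
\begin{equation}\label{eq:free}
\|E\xi\|_{\cal W}\le C\bigl\|\bigl(1+|(\ell A)^{1/2}-\sqrt p|\bigr)\xi\bigr\|.
\end{equation}

\emph{Step 2: a scalar equation.}
Let $p\ge1$ be an integer, and let $z\in\mathbb C$ have real part $a\ge0$. Put
\[
c_l=\prod_{j=1}^l\frac{p-j}p\quad(0\le l<p),\qquad
c_l'=\prod_{j=1}^l\frac p{p+j}\quad(l\ge0).
\]
Termwise differentiation shows that $q_z'+zq_z=x^{p-1}$ is solved by
\[
q_z(x)=
\begin{cases}
\displaystyle\frac1z\sum_{l=0}^{p-1}c_l\Big(-\frac pz\Big)^lx^{p-1-l},&|z|\ge p,\\[3mm]
\displaystyle\frac1p\sum_{l\ge0}c_l'\Big(-\frac zp\Big)^lx^{p+l},&|z|<p.
\end{cases}
\]
Both sequences decrease from $1$, and $c_l\le c_l'$. For $l\ge\sqrt p$ we have $c_l'/c_{l-1}'\le(1+p^{-1/2})^{-1}$. Therefore $\sum_lc_l'\le C\sqrt p$. Also
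\[
\frac{(1+a)^{1/2}}{\max\{|z|,p\}}\le\Big(\frac2p\Big)^{1/2}.
\]
So the Taylor coefficients $q_{z,n}$ of $q_z$ satisfy
\begin{equation}\label{eq:coef}
\sum_{n\ge0}\ \sup_{\operatorname{Re}z\ge0}(1+a)^{1/2}|q_{z,n}|\le C.
\end{equation}

Up to sign, $q_z(-1)$ equals $z^{-1}\sum_lc_l(p/z)^l$ in the first case and $p^{-1}\sum_lc_l'(z/p)^l$ in the second. In both cases Abel summation gives
\[
|q_z(-1)|\le\frac2{|z-p|}\le\frac2{|a-p|}.
\]
Since $(1+a)^{1/2}\le\sqrt a+\sqrt p$, this and \eqref{eq:coef} imply
\begin{equation}\label{eq:end}
(1+a)^{1/2}|q_z(-1)|\le\frac C{1+|\sqrt a-\sqrt p|}.
\end{equation}

\emph{Step 3: the operator $\cal T$.}
The norm of $\cal W$ is a weighted $\ell^1$ norm. So it suffices to define and estimate $\cal T$ on a single term $F=(t/\ell)^{p-1}e^{ik\cdot\theta}y$ with $y\in Y$. Using the functional calculus of $A$, set
\[
\tilde V(t,\theta)=\ell(1+A)^{1/2}q_{\ell(A+i\beta_k)}(t/\ell)\,B_0y\,e^{ik\cdot\theta}.
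\]
For $\alpha\ge0$ we have $\ell(1+\alpha)^{1/2}\le\ell^{1/2}(1+\ell\alpha)^{1/2}$. Hence \eqref{eq:coef} gives $\|\tilde V\|_{\cal W}\le C\ell^{1/2}\|F\|_{\cal W}$. The equation for $q_z$ gives $(\tilde V^\theta)'+A\tilde V^\theta=BF^\theta$ on each bounded spectral subspace, and therefore in the mild sense.

Let $\xi=\tilde V(-\ell,\theta_*)$. By \eqref{eq:end} and \eqref{eq:free}, $\|E\xi\|_{\cal W}\le C\ell^{1/2}\|y\|$. Define $\cal TF=\tilde V-E\xi$. This function vanishes at $(-\ell,\theta_*)$, solves the same equations as $\tilde V$, and satisfies the required bound. Finally, $q_{\bar z}(x)=\overline{q_z(x)}$ for real $x$, and $\beta_{-k}=-\beta_k$. So $\cal T$ commutes with complex conjugation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol. 1}, Amer. Math. Soc., 2000.

\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, 1961.

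\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic reaction--diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009), 137--177.

\bibitem{CCL} H. Chen, M. Cheng and Z. Liu, Averaging principle and pullback attractor convergence for McKean--Vlasov stochastic reaction--diffusion equations, arXiv:2608.09319.

\bibitem{ChL} H. Chen and Z. Liu, Weak averaging principle and weak pullback attractors for McKean--Vlasov stochastic Navier--Stokes equations, arXiv:2609.18185.

\bibitem{CHR} M. Cheng, Z. Hao and M. R\"ockner, Strong and weak convergence for the averaging principle of DDSDE with singular drift, \emph{Bernoulli} 30 (2024), 1586--1610.

\bibitem{CL} M. Cheng and Z. Liu, The second Bogolyubov theorem and global averaging principle for SPDEs with monotone coefficients, \emph{SIAM J. Math. Anal.} 55 (2023), 1100--1144.

\bibitem{DP} G. Da Prato, \emph{Kolmogorov Equations for Stochastic PDEs}, Birkh\"auser, 2004.

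\bibitem{FS} A. Fruchard and R. Sch\"afke, Analytic solutions of difference equations with small step size, \emph{J. Difference Equ. Appl.} 7 (2001), 651--684.

\bibitem{GV} V. Gelfreich and A. Vieiro, On exponentially accurate approximation of a near the identity map by an autonomous flow, arXiv:2411.03188.

\bibitem{Gy} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions of processes having an It\^o differential, \emph{Probab. Theory Related Fields} 71 (1986), 501--516.

\bibitem{HSV} M. Hairer, A. M. Stuart and J. Voss, Analysis of SPDEs arising in path sampling. Part II: The nonlinear case, \emph{Ann. Appl. Probab.} 17 (2007), 1657--1706.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HFS} S. Higashikawa, H. Fujita and M. Sato, Floquet engineering of classical systems, arXiv:1810.01103.

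\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{LM} J.-L. Lions and B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, \emph{Math. Scand.} 8 (1960), 277--286.

\bibitem{Ma1} K. Matthies, Time-averaging under fast periodic forcing of parabolic partial differential equations: exponential estimates, \emph{J. Differential Equations} 174 (2001), 133--180.

\bibitem{Ma2} K. Matthies, Exponentially small splitting of homoclinic orbits of parabolic differential equations under periodic forcing, \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 585--602.

\bibitem{Ma3} K. Matthies, Exponential averaging under rapid quasiperiodic forcing, \emph{Adv. Differential Equations} 13 (2008), 427--456.

\bibitem{MS} K. Matthies and A. Scheel, Exponential averaging for Hamiltonian evolution equations, \emph{Trans. Amer. Math. Soc.} 355 (2003), 747--773.

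\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.

\bibitem{RSX} M. R\"ockner, X. Sun and Y. Xie, Strong convergence order for slow--fast McKean--Vlasov stochastic differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 547--576.

\bibitem{Si} C. Sim\'o, Averaging under fast quasiperiodic forcing, in \emph{Hamiltonian Mechanics}, Plenum, 1994, 13--34.

\bibitem{TKS} A. Takano, M. Kanega and M. Sato, Floquet theory for light-driven rotation of dipolar and multipolar particles, arXiv:2608.20197.

\bibitem{Wa} F.-Y. Wang, Harnack inequality and applications for stochastic generalized porous media equations, \emph{Ann. Probab.} 35 (2007), 1333--1350.

\end{thebibliography}

\end{document}
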